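\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[square,comma,sort&compress,numbers]{natbib}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}[0,T]}
\newcommand{\ov}{\overline}

\begin{document}

\title{A short proof of the maximum principle for recursive control\\ under model uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
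We give a short proof of the maximum principle of Hu and Wang for a recursive cost which depends on a parameter $\theta$ of unknown law. No variational equation is introduced. One application of It\^{o}'s formula expands the cost to first order, uniformly in $\theta$, and one separation argument produces the worst-case probability. The same expansion supplies the required regularity of the Hamiltonian term in $\theta$. As a by-product, the parameter set may be any metric space, and the derivatives of the coefficients are not assumed to be continuous in $\theta$.
\end{abstract}

\textbf{MSC-classification}: 93E20, 60H10, 49K35

\section{Introduction}

Since the work of Pardoux and Peng \cite{PP} and of El Karoui, Peng and Quenez \cite{EPQ}, a recursive cost is usually modelled as the initial value of a backward stochastic differential equation (BSDE). If the model is only known to belong to a family indexed by $\theta\in\Theta$, one control $u$ drives all the systems
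\begin{align}\label{state}
\begin{cases}
dx_\theta(t)=b_\theta(t,x_\theta(t),u(t))dt+\sigma_\theta(t,x_\theta(t),u(t))dW(t), & x_\theta(0)=x_0,\\
dy_\theta(t)=-f_\theta(t,x_\theta(t),y_\theta(t),z_\theta(t),u(t))dt+\langle z_\theta(t),dW(t)\rangle, & y_\theta(T)=\varphi_\theta(x_\theta(T)).
\end{cases}
\end{align}
Given a set $\cQ$ of candidate laws for $\theta$, a cautious controller minimizes
\begin{align}\label{cost}
J(u)=\sup_{Q\in\cQ}\int_\Theta y_\theta(0)Q(d\theta).
\end{align}

For a single model and a convex control domain, the maximum principle is due to Peng \cite{P}. Necessary conditions that involve a worst-case probability were obtained by Vinter \cite{V} for deterministic systems and by Hu and Ji \cite{HJ} under volatility ambiguity. Problem \eqref{state}--\eqref{cost} was introduced by Hu and Wang \cite{HW}. Their main result \cite[Theorem 3.10]{HW} says that, at an optimal control, the first-order condition on the Hamiltonian holds after averaging over some $\ov Q$ which attains the supremum in \eqref{cost}.

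The proof in \cite{HW} has four parts. It shows, by truncation, that the difference quotients of the states converge uniformly in $\theta$ to the solutions of a variational SDE and a variational BSDE. It proves that the states, the variational processes and the adjoint processes are all continuous in $\theta$. It computes the directional derivative of $J$ by weak convergence and then applies Sion's minimax theorem. Lastly, it passes to the Hamiltonian by duality, with a partition of unity to secure measurability. Variational equations and weak convergence remain the basis of the later extensions to regime switching \cite{HWX}, to discrete time \cite{He}, and to mean-field systems with jumps \cite{LLP}.

We prove the same theorem from the basic a priori estimates for SDEs and BSDEs, using three observations.
\begin{description}
\item[(a)] The increment of $y_\theta(0)$ is exactly the Hamiltonian term plus weighted Taylor remainders of the coefficients. Lipschitz dependence of the states on the control makes these remainders negligible, uniformly in $\theta$.
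\item[(b)] The Hamiltonian term is therefore a uniform limit of continuous functions of $\theta$. Adjoint processes for different values of $\theta$ never have to be compared.
\item[(c)] An optimal control also minimizes the cost obtained by linearizing \emph{inside} the supremum. Separation, applied to this cost on the whole of $\cQ$, gives both properties of $\ov Q$ at once, so $J$ need not be differentiated.
\end{description}

The individual devices are known. The It\^{o} computation behind (a) is the one that Hu and Wang use for their \emph{sufficient} condition \cite[Theorem 3.11]{HW}. Increment formulas of this kind go back to Rozonoer \cite{R}, and stochastic versions appear in Meng, Shi and Tang \cite{MST}, Kerimkulov, \v{S}i\v{s}ka and Szpruch \cite{KSS}, and Ji and Xu \cite{JX}. Linearizing inside a maximum is standard in finite-dimensional optimization (see Polak \cite{Po}), and our separation step is the usual proof of the affine case of Fan's minimax theorem \cite{F}. Choosing a measurable version along a parameter-dependent subsequence is a standard device as well (see Stricker and Yor \cite{SY}). Our contribution is to combine them, through the uniform estimate in (a) and its consequence (b), into a proof of the robust maximum principle.

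Section 2 contains the hypotheses and a stability estimate. Section 3 proves the maximum principle. The two classical estimates that we use are recalled in the appendix.

\subsubsection*{Notation.}
The $d$-dimensional Brownian motion $W$ is defined on a complete probability space $(\Omega,\mathscr F,\mathbb P)$. Its augmented filtration is $(\mathscr F_t)_{0\le t\le T}$, and $\mathscr P$ is the progressive $\sigma$-field. We write $\partial_x g$ for a Jacobian matrix, which is a row when $g$ is scalar, and $\|\cdot\|_r$ for the norm of $L^r(\mathbb P)$. For $r\geq 2$, the spaces $\cH^r$, $\cM^r$ and $\cS^r$ consist of the progressively measurable processes (continuous ones, for $\cS^r$) with finite norms
\[
\|\phi\|_{\cH^r}=\Big\|\Big(\int_0^T|\phi|^2dt\Big)^{1/2}\Big\|_r,\qquad
\|\phi\|_{\cM^r}=\Big(\E\int_0^T|\phi|^rdt\Big)^{1/r},\qquad
\|\phi\|_{\cS^r}=\Big\|\sup_{t\le T}|\phi(t)|\Big\|_r .
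\]
Up to a constant, each of these norms is dominated by the next. The letter $C$ stands for a constant whose value may vary. \emph{It never depends on $\theta$.} Results of \cite{HW} are numbered as in the arXiv version.

\section{Formulation of the problem}

Fix a metric space $\Theta$, a point $x_0\in\R^n$, a nonempty convex set $U\subset\R^k$ and an exponent $\beta>4$.

\begin{definition}
The set $\cU$ of admissible controls consists of the $U$-valued processes in $\cM^\beta$.
\end{definition}

Put $w=(x,y,z,u)\in\R^n\times\R\times\R^d\times U$. The Borel functions $b_\theta(t,x,u)$, $\sigma_\theta(t,x,u)$, $\varphi_\theta(x)$ and $f_\theta(t,w)$ take values in $\R^n$, $\R^{n\times d}$, $\R$ and $\R$, and $\sigma^i_\theta$ is the $i$-th column of $\sigma_\theta$. Our hypotheses are as follows.
\begin{description}
\item[(H1)] There are $L>0$ and $u_0\in U$ such that, for all $\theta,t,w,w'$ and for $g=b,\sigma$,
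\begin{align*}
&|g_\theta(t,x,u)-g_\theta(t,x',u')|\le L(|x-x'|+|u-u'|),\\
&|\varphi_\theta(x)-\varphi_\theta(x')|\le L(1+|x|+|x'|)|x-x'|,\\
&|f_\theta(t,w)-f_\theta(t,w')|\le L(1+|x|+|x'|+|u|+|u'|)(|x-x'|+|u-u'|)+L(|y-y'|+|z-z'|),\\
&|g_\theta(t,0,u_0)|+|f_\theta(t,0,0,0,u_0)|+|\varphi_\theta(0)|\le L.
\end{align*}
\item[(H2)] The four coefficients are of class $C^1$ in $w$.
\item[(H3)] Their first derivatives are uniformly continuous in $w$, uniformly in $(t,\theta)$.
\item[(H4)] For each fixed $(t,w)$, the four coefficients are continuous in $\theta$.
\item[(H5)] The set $\cQ$ of Borel probabilities on $\Theta$ is nonempty, convex, and compact in the weak topology.
\end{description}

In \cite{HW}, $u_0=0$, the space $\Theta$ is locally compact and Polish, and (H4) is replaced by a uniform continuity condition on the coefficients and their derivatives. The bound on $\varphi_\theta(0)$ is not listed there. It is used tacitly, since Lemma 2.4 of \cite{HW} asserts that $y_\theta(0)$ is bounded in $\theta$, and it is stated explicitly in \cite{LLP}. Without it the theorem is false.

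\begin{example}{\upshape
Give $\Theta=\{0,1,2,\dots\}$ the usual distance. Let $b=\sigma=f=0$ and $\varphi_\theta\equiv(\theta-1)^+$, and let $\cQ$ be the convex, weakly compact set of laws with mean at most $1$. For $Q\in\cQ$ we have $\int y_\theta(0)\,dQ=\int\theta\,dQ-Q(\theta\ge1)<1$, while $(1-\frac1N)\delta_0+\frac1N\delta_N$ gives the value $1-\frac1N$. Thus every control is optimal, but the supremum in \eqref{cost} is never attained.}
\end{example}

Let $V$ be the linear span of $U-U$. In the maximum principle, derivatives in $u$ act only on differences of points of $U$. We therefore take them along $V$, that is, we compose them with the orthogonal projection onto $V$. (If $U$ has an interior point, then $V=\R^k$.) By (H1) and (H2), the derivatives of $b_\theta$ and $\sigma_\theta$, as well as $\partial_yf_\theta$ and $\partial_zf_\theta$, are bounded by $C$, and
\[
|\partial_x\varphi_\theta|\le C(1+|x|),\qquad |\partial_xf_\theta|+|\partial_uf_\theta|\le C(1+|x|+|u|).
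\]
For a triple of processes $\gamma=(x,y,z)$, set $\|\gamma\|=\|x\|_{\cS^\beta}+\|y\|_{\cS^{\beta/2}}+\|z\|_{\cH^{\beta/2}}$.

\begin{lemma}\label{stab}
Under \emph{(H1)}, for every $\theta\in\Theta$ and $u\in\cU$, system \eqref{state} has a unique solution $\gamma^u_\theta=(x^u_\theta,y^u_\theta,z^u_\theta)$ of finite norm.
\begin{description}
\item[(i)] For $u,u'$ in an $\cM^\beta$-bounded subset of $\cU$, we have $\|\gamma^u_\theta\|\le C$ and $\|\gamma^{u'}_\theta-\gamma^u_\theta\|\le C\|u'-u\|_{\cM^\beta}$.
\item[(ii)] If \emph{(H4)} also holds, then $\theta\mapsto y^u_\theta(0)$ is bounded and continuous.
\end{description}
\end{lemma}

\begin{proof}
From (H1) we have
\begin{align}\label{growth}
|b_\theta|+|\sigma_\theta|\le C(1+|x|+|u|),\quad |\varphi_\theta|\le C(1+|x|^2),\quad |f_\theta|\le C(1+|x|^2+|u|^2+|y|+|z|).
\end{align}
So Lemma \ref{sde} with $r=\beta$ and Lemma \ref{bsde} with $r=\beta/2$ give existence, uniqueness and the first bound.

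Let $\gamma=\gamma_\theta^u$ and $\gamma'=\gamma_{\theta'}^{u'}$. The process $x'-x$ solves an SDE started at $0$, with the Lipschitz drift $a\mapsto b_{\theta'}(t,x(t)+a,u'(t))-b_\theta(t,x(t),u(t))$ and the analogous diffusion coefficient. In the same way, $(y'-y,z'-z)$ solves a Lipschitz BSDE whose generator at the origin is $f_{\theta'}(t,x',y,z,u')-f_\theta(t,x,y,z,u)$. The same two lemmas, (H1), the Cauchy--Schwarz inequality and the first bound give
\begin{align*}
\|x'-x\|_{\cS^\beta}&\le C\Big(\|u'-u\|_{\cM^\beta}+\sum_{g=b,\sigma}\|(g_{\theta'}-g_\theta)(\cdot,x,u)\|_{\cH^\beta}\Big),\\
\|\gamma'-\gamma\|&\le C\Big(\|x'-x\|_{\cS^\beta}+\|u'-u\|_{\cM^\beta}+\|(\varphi_{\theta'}-\varphi_\theta)(x(T))\|_{\beta/2}+\|(f_{\theta'}-f_\theta)(\cdot,\gamma,u)\|_{\cH^{\beta/2}}\Big).
\end{align*}
Taking $\theta'=\theta$ proves (i). If $u'=u$ and $\theta'\to\theta$ along a sequence, the right-hand sides tend to $0$ by (H4), \eqref{growth} and dominated convergence. This proves (ii).
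\end{proof}

In particular, $J(u)$ is well defined. A control is \emph{optimal} if it minimizes $J$ over $\cU$. We write $\cQ^u$ for the set of those $Q\in\cQ$ at which the supremum in \eqref{cost} is attained.

\section{Stochastic maximum principle}

Fix $\ov u\in\cU$, let $(\ov x_\theta,\ov y_\theta,\ov z_\theta)$ be its state, and put $\ov w_\theta=(\ov x_\theta,\ov y_\theta,\ov z_\theta,\ov u)$. A derivative written without arguments is evaluated at $(t,\ov w_\theta(t))$. Constants may now depend on $\ov u$.

\subsection{Variational inequality}

We use the adjoint equations of \cite{HW}, where $(p_\theta,q_\theta)$ is called $(p^1_\theta,q^1_\theta)$:
\begin{align}\label{adj}
\begin{cases}
dm_\theta=m_\theta\,\partial_yf_\theta\,dt+m_\theta\,\partial_zf_\theta\,dW,\\[2pt]
dp_\theta=-\Big\{(\partial_xf_\theta)^\top+(\partial_xb_\theta)^\top p_\theta+\partial_yf_\theta\,p_\theta\\
\qquad\qquad+\sum_{i=1}^d\big[(\partial_x\sigma^i_\theta)^\top(q^i_\theta+\partial_{z^i}f_\theta\,p_\theta)+\partial_{z^i}f_\theta\,q^i_\theta\big]\Big\}dt+\sum_{i=1}^dq^i_\theta\,dW^i,\\[2pt]
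m_\theta(0)=1,\qquad p_\theta(T)=(\partial_x\varphi_\theta(\ov x_\theta(T)))^\top .
\end{cases}
\end{align}
These equations are linear with bounded coefficients. By Lemmas \ref{sde} and \ref{bsde} they are uniquely solvable, with $\|p_\theta\|_{\cS^\beta}+\|q_\theta\|_{\cH^\beta}\le C$ and $\|m_\theta\|_{\cS^r}\le C(r)$ for every $r\ge 2$. The Hamiltonian of \cite{HW} is
\begin{align*}
H_\theta(t,x,y,z,u,u',p,q)=\langle p,b_\theta(t,x,u)\rangle+\sum_{i=1}^d\big\langle q^i+\partial_{z^i}f_\theta(t,x,y,z,u')p,\ \sigma_\theta^i(t,x,u)\big\rangle+f_\theta(t,x,y,z,u).
\end{align*}
With $u'$ held fixed in the differentiation, define
\[
\Pi_\theta(t)=m_\theta(t)\,\partial_uH_\theta\big(t,\ov w_\theta(t),\ov u(t),p_\theta(t),q_\theta(t)\big)^\top\in V,\qquad
\ell_\theta(u)=\E\int_0^T\langle\Pi_\theta,u-\ov u\rangle dt .
\]

It is convenient to absorb the factor $m_\theta$. Set $P_\theta=m_\theta p_\theta$, $K^i_\theta=m_\theta(q_\theta^i+\partial_{z^i}f_\theta\,p_\theta)$ and
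\[
G_\theta(t,w)=\langle P_\theta(t),b_\theta(t,x,u)\rangle+\langle K_\theta(t),\sigma_\theta(t,x,u)\rangle+m_\theta(t)f_\theta(t,w).
\]
Then $\Pi_\theta=(\partial_uG_\theta)^\top$, and the product rule puts \eqref{adj} in the Hamiltonian form used by Peng \cite{P}:
\begin{align}\label{ham}
dm_\theta=\partial_yG_\theta\,dt+\partial_zG_\theta\,dW,\qquad dP_\theta=-(\partial_xG_\theta)^\top dt+K_\theta\,dW.
\end{align}
We have $|\Pi_\theta|\le C|m_\theta|(1+|p_\theta|+|q_\theta|+|\ov x_\theta|+|\ov u|)$, so H\"older's inequality gives
\begin{align}\label{bounds}
\|m_\theta\|_{\cS^r}+\|P_\theta\|_{\cS^2}+\|K_\theta\|_{\cM^2}+\|\Pi_\theta\|_{\cM^2}\le C(r),\qquad r\ge2.
\end{align}

\begin{lemma}\label{exp}
Let \emph{(H1)}--\emph{(H4)} hold. Fix $u\in\cU$ and put $u^\rho=\ov u+\rho(u-\ov u)$ for $0<\rho\le1$. Then
\begin{align}\label{unif}
\lim_{\rho\downarrow0}\ \sup_{\theta\in\Theta}\Big|\frac{y_\theta^{u^\rho}(0)-\ov y_\theta(0)}{\rho}-\ell_\theta(u)\Big|=0 .
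\end{align}
Moreover, $\theta\mapsto\ell_\theta(u)$ is bounded and continuous.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{unif} and Lemma \ref{stab}(ii), because $\ell_\theta(u)$ is then a uniform limit of bounded continuous functions. To prove \eqref{unif}, drop the index $\theta$, and let $w=(\gamma^{u^\rho},u^\rho)$ and $\Delta w=w-\ov w$. For $g=b,\sigma,f,G$, put
\[
\Delta g=g(t,w(t))-g(t,\ov w(t)),\qquad R^g=\Delta g-\partial_wg\,\Delta w,
\]
and let $R^\varphi=\varphi(x(T))-\varphi(\ov x(T))-\partial_x\varphi(\ov x(T))\Delta x(T)$. Note that $R^G=\langle P,R^b\rangle+\langle K,R^\sigma\rangle+mR^f$. Below, $C$ may depend on $u$, but not on $\rho$ or $\varepsilon$.

\textbf{Step 1 (The remainders).}
Let $\varepsilon>0$. By (H3) there is $\delta>0$, independent of $(t,\theta)$, such that the derivative of each coefficient varies by at most $\varepsilon$ between points at distance at most $\delta$. The domains are convex. By subdivision, the derivative therefore varies by at most $\varepsilon(1+h/\delta)$ along a segment of length $h$. With $\psi(h)=\varepsilon h+\varepsilon h^2/\delta$, this gives
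\[
|R^\varphi|\le\psi(|\Delta x(T)|),\qquad |R^f|\le\psi(|\Delta w|),\qquad |R^b|,\,|R^\sigma|\le\psi(|\Delta x|+|\Delta u|).
\]
Introduce the random variables
\[
X=\sup_{t\le T}|\Delta x(t)|+\Big(\int_0^T|\Delta u|^4dt\Big)^{1/4},\qquad Y=|\Delta x(T)|+\Big(\int_0^T|\Delta w|^2dt\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality in $t$ yields
\[
|m(T)R^\varphi|+\int_0^T|R^G|dt\le C\Big(\int_0^T(|P|^2+|K|^2)dt\Big)^{1/2}\psi(X)+C\sup_{t\le T}|m(t)|\,\psi(Y).
\]
By Lemma \ref{stab}(i), $\|X\|_\beta+\|Y\|_{\beta/2}\le C\rho$, and hence $\|\psi(X)\|_2+\|\psi(Y)\|_{\beta/4}\le C\psi(\rho)$. Since $\beta/4>1$, H\"older's inequality and \eqref{bounds} give
\begin{align}\label{rem}
\E\Big[|m(T)R^\varphi|+\int_0^T|R^G|dt\Big]\le C\varepsilon\rho\,(1+\rho/\delta).
\end{align}

\textbf{Step 2 (The increment of the cost).}
Let $Z=m\Delta y-\langle P,\Delta x\rangle$, so that $Z(0)=\Delta y(0)$ and $Z(T)=m(T)R^\varphi$. By \eqref{state}, \eqref{ham} and It\^o's formula, the drift of $Z$ is
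\[
\big(\partial_yG\,\Delta y+\partial_zG\,\Delta z-m\Delta f\big)+\big(\partial_xG\,\Delta x-\langle P,\Delta b\rangle-\langle K,\Delta\sigma\rangle\big)=-R^G-\langle\Pi,\Delta u\rangle .
\]
Thus $Z+\int_0^\cdot(R^G+\langle\Pi,\Delta u\rangle)dt$ is a local martingale. The supremum of its modulus is integrable by Lemma \ref{stab}(i), \eqref{bounds} and \eqref{rem}, so it is a martingale. Taking expectations, we obtain
\begin{align}\label{incr}
y^{u^\rho}(0)-\ov y(0)=\rho\,\ell(u)+\E\Big[m(T)R^\varphi+\int_0^TR^Gdt\Big].
\end{align}
By \eqref{rem}, the supremum in \eqref{unif} is at most $C\varepsilon(1+\rho/\delta)$. Let $\rho\downarrow0$ and then $\varepsilon\downarrow0$.
\end{proof}

\begin{theorem}\label{vi}
Let \emph{(H1)}--\emph{(H5)} hold and let $\ov u$ be optimal. Then some $\ov Q\in\cQ^{\ov u}$ satisfies
\[
\int_\Theta\ell_\theta(u)\ov Q(d\theta)\ge0\qquad\text{for all }u\in\cU.
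\]
\end{theorem}

\begin{proof}
For $u\in\cU$ and $Q\in\cQ$, put
\[
\Lambda(u,Q)=\int_\Theta\big(\ov y_\theta(0)+\ell_\theta(u)\big)Q(d\theta)-J(\ov u).
\]
This function is affine in each variable. It is continuous in $Q$ by Lemmas \ref{stab}(ii) and \ref{exp}. Since $\ell_\theta(\ov u)=0$, we have $\Lambda(\ov u,Q)\le0$, with equality exactly when $Q\in\cQ^{\ov u}$. It is enough to find $\ov Q\in\cQ$ such that $\Lambda(u,\ov Q)\ge0$ for all $u$. Indeed, the choice $u=\ov u$ then shows that $\ov Q\in\cQ^{\ov u}$, and so $\Lambda(u,\ov Q)=\int\ell_\theta(u)\,d\ov Q$.

\textbf{Step 1 (One control).} By optimality and \eqref{unif}, as $\rho\downarrow 0$,
\[
0\le J(u^\rho)-J(\ov u)=\max_{Q\in\cQ}\big[(1-\rho)\Lambda(\ov u,Q)+\rho\Lambda(u,Q)\big]+o(\rho)\le\rho\max_{Q\in\cQ}\Lambda(u,Q)+o(\rho).
\]
Hence $\max_{Q\in\cQ}\Lambda(u,Q)\ge0$ for every $u\in\cU$.

\textbf{Step 2 (All controls).} Suppose that the closed sets $\{Q\in\cQ:\Lambda(u,Q)\ge0\}$, $u\in\cU$, have no common point. By compactness, this is already so for finitely many controls $u_1,\dots,u_N$. The compact convex set $\{(\Lambda(u_j,Q))_{j\le N}:Q\in\cQ\}\subset\R^N$ is then disjoint from $[0,\infty)^N$. Strict separation gives $\lambda\in\R^N\setminus\{0\}$ with
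\[
\max_{Q\in\cQ}\sum_{j=1}^N\lambda_j\Lambda(u_j,Q)<\inf_{a\in[0,\infty)^N}\langle\lambda,a\rangle .
\]
The infimum is finite, so all $\lambda_j\ge0$ and the infimum is $0$. Normalize so that $\sum_j\lambda_j=1$. The admissible control $u=\sum_j\lambda_ju_j$ then has $\max_Q\Lambda(u,Q)<0$, contrary to Step 1.
\end{proof}

\subsection{Maximum principle}

For each $\theta$, the process $\Pi_\theta$ is determined only up to a $dt\times d\mathbb P$-null set. Before integrating in $\theta$ at a fixed $(t,\omega)$, we have to choose versions.

\begin{lemma}\label{meas}
Under \emph{(H1)}--\emph{(H4)}, one can choose a version of every $\Pi_\theta$ so that $(\theta,t,\omega)\mapsto\Pi_\theta(t,\omega)$ is $\mathcal B(\Theta)\otimes\mathscr P$-measurable.
\end{lemma}

\begin{proof}
We may assume $V\neq\{0\}$. Let $\mathbb M$ be the Hilbert space of $V$-valued processes in $\cM^2$, with inner product $(\cdot,\cdot)$. It is separable, because $\mathscr F_T$ is countably generated up to null sets. The elements $h\in\mathbb M$ for which $\theta\mapsto(\Pi_\theta,h)$ is Borel form a closed linear subspace. For $A\in\mathscr P$ and $v,v'\in U$,
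\[
\big(\Pi_\theta,(v-v')\mathbf 1_A\big)=\ell_\theta(v\mathbf 1_A+v'\mathbf 1_{A^c})-\ell_\theta(v')
\]
is continuous in $\theta$ by Lemma \ref{exp}. The processes $(v-v')\mathbf 1_A$ have dense linear span, so this subspace is all of $\mathbb M$.

Fix an orthonormal basis $(e_j)$ of $\mathbb M$. The coefficients $c_j(\theta)=(\Pi_\theta,e_j)$ are Borel. Hence so is $N_l(\theta)$, the least $N$ with $\sum_{j>N}c_j(\theta)^2\le2^{-l}$. The sums
\[
S^l_\theta(t,\omega)=\sum_{j\le N_l(\theta)}c_j(\theta)e_j(t,\omega)
\]
are jointly measurable, and $\E\int_0^T\sum_l|S^l_\theta-\Pi_\theta|^2dt<\infty$. Thus, for every $\theta$, we have $S^l_\theta\to\Pi_\theta$ almost everywhere. The required version is $\lim_lS^l_\theta$ where this limit exists, and $0$ elsewhere.
\end{proof}

From now on we use such a version. By Fubini's theorem, the choice affects an integral in $\theta$ only on a $dt\times d\mathbb P$-null set. We can now prove the main theorem of \cite{HW}.

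\begin{theorem}\label{main}
Let \emph{(H1)}--\emph{(H5)} hold, let $\ov u$ be optimal, and let $(m_\theta,p_\theta,q_\theta)$ solve \eqref{adj}. Then there is $\ov Q\in\cQ^{\ov u}$ such that, $dt\times d\mathbb P$-a.e., for all $v\in U$,
\begin{align}\label{mp}
\int_\Theta\Big\langle m_\theta(t)\,\partial_uH_\theta\big(t,\ov x_\theta(t),\ov y_\theta(t),\ov z_\theta(t),\ov u(t),\ov u(t),p_\theta(t),q_\theta(t)\big)^\top,\ v-\ov u(t)\Big\rangle\,\ov Q(d\theta)\ge0 .
\end{align}
\end{theorem}

\begin{proof}
Take $\ov Q$ from Theorem \ref{vi}. By \eqref{bounds}, Lemma \ref{meas} and Fubini's theorem, $\ov\Pi=\int_\Theta\Pi_\theta\,\ov Q(d\theta)$ defines an element of $\cM^2$, and
\[
\E\int_0^T\langle\ov\Pi,u-\ov u\rangle dt=\int_\Theta\ell_\theta(u)\ov Q(d\theta)\ge0,\qquad u\in\cU.
\]
Given $v\in U$, let $A=\{\langle\ov\Pi,v-\ov u\rangle<0\}\in\mathscr P$. The admissible control $u=v\mathbf 1_A+\ov u\mathbf 1_{A^c}$ shows that $A$ is null. Outside one null set, \eqref{mp} therefore holds for all $v$ in a countable dense subset of $U$, and by continuity for all $v\in U$.
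\end{proof}

\begin{remark}{\upshape
Lemma \ref{exp} replaces both variational equations of \cite{HW}, their convergence proofs and the duality step (Lemmas 3.1, 3.2 and 3.8 there). The proof of Theorem \ref{vi} replaces Lemmas 3.5 and 3.6 there and the appeal to Sion's theorem. The continuity in $\theta$ of the variational and adjoint processes (Lemmas B.2 and B.3 there) is not needed.}
\end{remark}

\subsection{Sufficient condition}

The converse in \cite[Theorem 3.11]{HW} can be read off from \eqref{incr}, which is in essence how Hu and Wang prove it. Since $m_\theta>0$, their convexity hypothesis implies the one below.

\begin{theorem}
Let \emph{(H1)}--\emph{(H5)} hold, and let $\ov u\in\cU$ and $\ov Q\in\cQ^{\ov u}$ satisfy \eqref{mp}, $dt\times d\mathbb P$-a.e., for all $v\in U$. Suppose that, for every $\theta$, the function $\varphi_\theta$ is convex and $G_\theta(t,\cdot)$ is convex $dt\times d\mathbb P$-a.e. Then $\ov u$ is optimal.
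\end{theorem}

\begin{proof}
Let $u\in\cU$. Convexity makes $R^\varphi$ and $R^G$ nonnegative, so \eqref{incr} with $\rho=1$ gives $y^u_\theta(0)-\ov y_\theta(0)\ge\ell_\theta(u)$. Integrating against $\ov Q$ and using \eqref{mp} and Fubini's theorem, we get $J(u)-J(\ov u)\ge\int\ell_\theta(u)\,d\ov Q\ge0$.
\end{proof}

\appendix
\section{SDEs and BSDEs}

The following classical results can be found in \cite{Z} and \cite{BD}, respectively. In both, $r\ge2$, and the coefficients are random, progressively measurable, and $L$-Lipschitz in the unknowns. The constant $C$ depends only on $L$, $T$, $r$ and the dimensions.

\begin{lemma}\label{sde}
If $b(\cdot,0),\sigma(\cdot,0)\in\cH^r$, then the equation $dx=b(t,x)dt+\sigma(t,x)dW$, $x(0)=x_0$, has a unique solution in $\cS^r$, and
\[
\|x\|_{\cS^r}\le C\big(|x_0|+\|b(\cdot,0)\|_{\cH^r}+\|\sigma(\cdot,0)\|_{\cH^r}\big).
\]
\end{lemma}

\begin{lemma}\label{bsde}
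If $\xi\in L^r(\mathscr F_T)$ and $f(\cdot,0,0)\in\cH^r$, then the (possibly vector-valued) equation $dy=-f(t,y,z)dt+z\,dW$, $y(T)=\xi$, has a unique solution in $\cS^r\times\cH^r$, and
\[
\|y\|_{\cS^r}+\|z\|_{\cH^r}\le C\big(\|\xi\|_r+\|f(\cdot,0,0)\|_{\cH^r}\big).
\]
\end{lemma}

\end{document}
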